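\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lib}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\rd}{\mathbin{\downarrow}}

\title{Synthesis from Probabilistic Components by Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In control-flow synthesis, a system is assembled from a library of
components by connecting each exit of a component to the entry of another.
Lustig, Nain and Vardi showed that, for probabilistic components, one can
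decide in 2EXPTIME whether some finite assembly satisfies a deterministic
parity automaton with probability~$1$. Chatterjee, Doyen and Vardi lowered the
bound to EXPTIME. Both proofs rest on the emptiness problem for alternating
tree automata. We give a short, self-contained proof of the EXPTIME bound that
uses neither tree automata nor games. It also shows that the number of
component instances needed is bounded in terms of the specification alone.
\end{abstract}

\section{Introduction}

Much of the work of building a system consists of connecting parts that
already exist. Some of these parts are unreliable: a message may be lost, or a
remote call may fail. The designer must then find connections under which the
system as a whole behaves correctly, although its parts sometimes do not.

Lustig and Vardi \cite{LV09} formalized the choice of connections as
\emph{control-flow synthesis}. A component is a finite transducer with several
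exits, and a finite \emph{composer} determines which component takes over at
each exit. Lustig, Nain and Vardi \cite{LNV14} allowed the components to be
probabilistic, and required that a deterministic parity word automaton (DPW)
accept the output with probability~$1$ in every environment. Their main
theorem places the resulting realizability and synthesis problems in 2EXPTIME.
The difficulty is that a composer must be finite but comes with no bound on its
size, and that it sees only the exits taken, not the state of the automaton.

The proof in \cite{LNV14} first treats \emph{embedded parity} specifications,
where the components themselves carry the priorities. It reduces to memoryless
environments, summarizes them by choice functions, recognizes the bad choice
functions with a tree automaton, and complements that automaton. DPW
specifications are then handled by an alternating tree automaton that hides the
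state of the DPW. Chatterjee, Doyen and Vardi \cite{CDV15} later proved the DPW
problem EXPTIME-complete. They translate it into a partial-observation
stochastic game with a restricted class of strategies, and then remove the
restriction. The resulting game is solved by the method of \cite{CDNV14},
which replaces probabilistic states by gadgets, obtains a three-player game,
and reduces that game to the emptiness of an alternating parity tree automaton.
Both routes thus end in the simulation theorem of Muller and Schupp
\cite{MS95} and an algorithm for parity games.

In this paper, we prove the EXPTIME upper bound, and hence the theorem of
\cite{LNV14}, without any of these tools. We first show that a composition is
correct exactly when its states can be given numerical \emph{ranks} that pass a
local test. This is the only step that involves probability. We then show that
a correct composer can be shrunk until its ranks are at most exponential. What
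remains is to list all components labeled with such ranks, and to discard
repeatedly those that have an exit to which nothing can be attached.

Each of these steps adapts an existing idea. Our rankings are a form of the
end-component analysis of Markov decision processes \cite{CY95,dA97}; for
related certificates see \cite{CJH03,BCDJK25}. Bounding ranks and then
computing a greatest fixpoint is the method of Safraless and bounded synthesis
\cite{KV05,SF07,FJR09}, where the bound is obtained from a determinization
theorem. We prove our bound directly, with the help of a list of ranks ordered
by age. This list and its update rule come from the determinization
constructions of \cite{Saf88,MS95,Pit07,Sch09}, and are closest to the ranked
slices of L\"oding and Pirogov \cite{LP19}. Choosing lexicographically least
representatives goes back to signature arguments such as that of \cite{EJ91}.
Our contribution is to apply these devices to the ranks of a composer that is
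already known to be correct. The ranks supply the order that determinization
has to construct, and all that is left to prove is one short lemma about lists
of numbers.

\section{Background}

\subsection{Transducers}

Let $\Dist(X)$ be the set of probability distributions on a finite set $X$. A
\emph{probabilistic transducer} $M=\tuple{\Sigma_I,\Sigma_O,Q,\qin,\delta,F,L}$
has finite input and output alphabets $\Sigma_I$ and $\Sigma_O$, a finite state
set $Q$, a start state $\qin$, exit states $F\subseteq Q$, a transition
function $\delta:(Q\setminus F)\times\Sigma_I\to\Dist(Q)$, and an output
function $L:Q\to\Sigma_O$. We write $\Post(q,a)$ for the support of
$\delta(q,a)$, and call $(q,q')$ an \emph{$a$-edge}, or just an edge, if
$q'\in\Post(q,a)$.

Suppose that $M$ has no exits. A \emph{strategy} for the environment is a
function $Q^+\to\Dist(\Sigma_I)$, which draws the next input on the basis of
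the states seen so far. It determines a probability measure on the \emph{plays}
$q_0a_0q_1a_1\cdots$, where $q_0=\qin$ and $q_{t+1}\in\Post(q_t,a_t)$.

An \emph{ergodic set} of a directed graph is a maximal strongly connected set
of vertices that no edge leaves. A single vertex counts as strongly connected,
so every nonempty finite graph has an ergodic set.

\subsection{Parity Conditions}

An \emph{index function} $\alpha$ gives each state a priority in
$\{1,\dots,k\}$. After renumbering, $k$ is at most twice the number of states.
Throughout, $P$ is the set of odd numbers in $\{1,\dots,k\}$. A transducer
without exits \emph{satisfies} $\alpha$ if, under every strategy, the highest
priority seen infinitely often is even with probability~$1$.

A DPW $A=\tuple{\Sigma_O,Q_A,s_0,\delta_A,\alpha_A}$ is a deterministic
automaton with an index function $\alpha_A$ on its state set $Q_A$. It accepts
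a word if the highest priority seen infinitely often in its run is even. A
transducer without exits \emph{satisfies} $A$ if, under every strategy, $A$
accepts its output with probability~$1$.

\subsection{Library of Components}

A \emph{library} $\Lib$ of width $D$ is a finite set of probabilistic
transducers, its \emph{components}, over common alphabets. Each component $M$
has a state set $Q_M$ and one exit state $q_x$ for each $x\in D$. The symbols
$\qin$, $q_x$ and $L$ always refer to the component at hand.

\section{Control-flow Composition from Libraries}

We use the model of \cite{LNV14}. A composer is a wiring diagram whose nodes
are copies of components. A component may be copied any number of times.

\begin{definition}[Control-flow Composition]
A \emph{composer} $C=\tuple{D,\Lib,\mathcal{M},m_0,\Delta,\lambda}$ consists of
a finite set $\mathcal{M}$ of \emph{instances}, an initial instance $m_0$, a
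wiring $\Delta:\mathcal{M}\times D\to\mathcal{M}$, and a labeling
$\lambda:\mathcal{M}\to\Lib$. Its \emph{composition} $\T_C$ is the transducer
without exits whose states are the pairs $(m,q)$ with $q\in Q_{\lambda(m)}$. It
starts in $(m_0,\qin)$ and outputs $L(q)$ in $(m,q)$. If $q$ is not an exit,
then $m$ stays fixed and $q$ moves as in $\lambda(m)$. From $(m,q_x)$, every
input leads to $(\Delta(m,x),\qin)$.
\end{definition}

Given a DPW $A$, the \emph{product} $\T_C\times A$ has states $(m,q,s)$ with
$s\in Q_A$, and starts in $(m_0,\qin,s_0)$. In each step $(m,q)$ moves as in
$\T_C$, while $s$ is replaced by $\delta_A(s,L(q))$. The priority of $(m,q,s)$
is $\alpha_A(s)$. An edge of the product is an \emph{exit edge} if it starts at
a state $(m,q_x,s)$, and is \emph{internal} otherwise. Since $s$ is determined
by the history of $\T_C$, the product gives the environment no new
information. Hence $\T_C$ satisfies $A$ iff $\T_C\times A$ satisfies its index
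function.

\section{Rankings for Embedded Parity}

In this section we fix a transducer $\T$ without exits and an index function
$\alpha$ on its states, and we characterize when $\T$ satisfies $\alpha$. Each
state receives one rank for every odd priority $p$. Informally, as long as no
priority above $p$ occurs, the environment can neither raise this rank nor
visit priority $p$ without running the risk that the rank drops.

\begin{definition}[Ranking]
A \emph{ranking} of $\T$ is a partial function $r=(r_p)_{p\in P}$ from states
to $\Nat^P$ that is defined at the start state and meets the following
\emph{local conditions} at each state $v$ of its domain, for each input $a$.
\begin{enumerate}
\item[(R1)] $r$ is defined on all of $\Post(v,a)$.
\item[(R2)] For each $p\in P$ with $\alpha(v)\le p$, either
  \begin{enumerate}
  \item[(a)] $r_p(w)<r_p(v)$ for some $w\in\Post(v,a)$, or
  \item[(b)] $\alpha(v)<p$, and $r_p(w)\le r_p(v)$ for all $w\in\Post(v,a)$.
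  \end{enumerate}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ranking}
$\T$ satisfies $\alpha$ iff $\T$ has a ranking.
\end{lemma}

\begin{proof}
\emph{If:} Let $r$ be a ranking. By (R1), plays stay in its domain. Call a play
\emph{fair} if, whenever a state--input pair $(v,a)$ occurs infinitely often,
each $w\in\Post(v,a)$ follows it infinitely often. Under any strategy, almost
every play is fair: the probability that $(v,a)$ occurs $j$ more times after a
given moment, and that $w$ follows none of these $j$ occurrences, is at most
$(1-\delta(v,a)(w))^j$.

Suppose that the highest priority $p$ seen infinitely often in a fair play is
odd. Take a suffix in which every pair that occurs does so infinitely often,
and let $c$ be the least value of $r_p$ on this suffix. Consider a pair $(v,a)$
of the suffix with $r_p(v)=c$. By fairness, all of $\Post(v,a)$ occurs in the
suffix, so (a) fails and (b) holds. Thus $\alpha(v)<p$, and the next state
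again has rank $c$. By induction, $p$ is never seen after the suffix reaches
rank $c$, a contradiction.

\emph{Only If:} The domain of $r$ is the set of reachable states, so (R1)
holds. Fix $p\in P$. Set $r_p=0$ on the reachable states of priority above $p$,
and rank the others in rounds $i=1,2,\dots$ as follows. Let $X$ be the set of
reachable states that are still unranked. Call an input $a$ \emph{inner} at
$v\in X$ if $\Post(v,a)\subseteq X$. Choose an ergodic set $B$ of the graph
formed on $X$ by the edges of inner inputs, and set $r_p=i$ on $B$.

We check (R2) for $v\in B$. An input that is not inner can lead to a state
ranked earlier, so (a) holds. An inner input leads only to states of $B$, so
(b) holds unless $\alpha(v)=p$. Suppose then that $\alpha(v)=p$ and that $v$
has an inner input. Every other state of $B$ has one too, since it has a path
to $v$. The environment can reach $B$ with positive probability, and can then
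choose uniformly among inner inputs. This yields an irreducible Markov chain on
$B$, which almost surely visits every state of $B$ infinitely often. The
highest priority in $B$ is the odd number $p$, so $\T$ does not satisfy
$\alpha$, a contradiction.
\end{proof}

\section{Synthesis for DPW Specifications}

\begin{definition}
A library $\Lib$ \emph{realizes} a DPW $A$ if $\T_C$ satisfies $A$ for some
composer $C$ over $\Lib$. The \emph{DPW probabilistic realizability problem}
asks, given $\Lib$ and $A$, whether this is the case. The \emph{DPW
probabilistic synthesis problem} asks also for such a composer.
\end{definition}

Our aim is to bound the ranks that a correct composer needs. The local
conditions only compare ranks, so it is tempting to merge two instances
whenever the ranks at their entries are ordered alike. But a merge may close a
cycle on which some rank has to drop and may never rise. We prevent this by
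listing the entry ranks from oldest to newest, and always merging toward the
lexicographically least list.

A \emph{record} is a finite list of distinct natural numbers. Given a record
$h$ and a finite set $Y\subseteq\Nat$, we form the record $h\rd Y$ in three
steps:
\begin{enumerate}
\item Round each entry of $h$ down to the largest element of $Y$ not exceeding
  it, and delete the entry if there is no such element.
\item Append all the elements of $Y$ in increasing order.
\item Delete every occurrence of a number other than its first.
\end{enumerate}
Thus $h\rd Y$ enumerates $Y$. For example,
$(5,2,7,3)\rd\{1,4,6,9\}=(4,1,6,9)$.

The next lemma follows one entry $y_t$ of a changing record. A renaming may
raise this entry, as when $(5,2)$ becomes $(4,3)$. The lemma says that
renamings nevertheless cannot make up for infinitely many drops.

\begin{lemma}\label{lem:record}
For $t=0,1,\dots$, let $h_t$ be a record and $y_t$ one of its entries. Assume
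that each step from $t$ to $t+1$ is of one of two kinds:
\begin{itemize}
\item an \emph{update}: $h_{t+1}=h_t\rd Y$ for some $Y$, and $y_{t+1}\le y_t$;
\item a \emph{renaming}: $h_{t+1}=\varphi(h_t)$ and $y_{t+1}=\varphi(y_t)$ for
  a strictly increasing map $\varphi$ on the entries of $h_t$, and
  $h_{t+1}\le_{\mathrm{lex}}h_t$.
\end{itemize}
Then only finitely many updates have $y_{t+1}<y_t$.
\end{lemma}

\begin{proof}
Suppose otherwise. Call a number \emph{stable} if it is an entry of a fixed
list that is a prefix of $h_t$ for all large $t$. All sufficiently late
renamings fix a stable number, and so preserve comparisons with it. Let $b$ be
the least stable number such that $y_t<b$ for all large $t$, or $\infty$ if
there is none. For large $t$, let $i_t$ be the first position of $h_t$ whose
entry lies in the interval $[y_t,b)$. It exists because $y_t$ is such an entry.

A late renaming leaves $i_t$ unchanged. In an update we have $y_{t+1}\in Y$
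and $y_{t+1}\le y_t$, so the entry at position $i_t$ is rounded to a number in
$[y_{t+1},b)$. Hence $i_{t+1}\le i_t$, and the inequality is strict if any of
the first $i_t$ entries is deleted. So $i_t$ eventually has a constant value
$i$, and from then on updates merely round the first $i$ entries down.

Neither kind of step can now increase the prefix of length $i$
lexicographically. As $\Nat^i$ is well ordered by $\le_{\mathrm{lex}}$, this
prefix is eventually constant. Its last entry $c$ is therefore stable, and
$y_t\le c<b$ for all large $t$. A late update with $y_{t+1}<y_t$ brings the
followed entry strictly below $c$, and all later steps keep it there. This
contradicts the choice of $b$.
\end{proof}

Let $\mu$ be the largest number of states of a component of $\Lib$, and put
\[
n=|Q_A|\,|P|,\qquad N=(n+1)^n\,n!,\qquad K=N\mu\,|Q_A| .
\]

\begin{lemma}\label{lem:small}
If $\Lib$ realizes $A$, then there is a composer $C'$ with at most $N$
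instances such that $\T_{C'}\times A$ has a ranking with all ranks at most $K$.
\end{lemma}

\begin{proof}
Let $C=\tuple{D,\Lib,\mathcal{M},m_0,\Delta,\lambda}$ be a composer such that
$\T_C$ satisfies $A$. By Lemma~\ref{lem:ranking}, $\T_C\times A$ has a ranking
$r$. The \emph{entry ranks} of an instance $m$ form the partial function
$e_m(s,p)=r_p(m,\qin,s)$ on $Q_A\times P$. Let $Y_m$ be its set of values.

\smallskip
\emph{Construction of $C'$:} Consider the pairs $(m,h)$ in which the record $h$
enumerates $Y_m$. Call $(m,h)$ and $(m',h')$ \emph{equivalent} if $e_m$ and
$e_{m'}$ have the same domain, and some increasing bijection
$\varphi:Y_m\to Y_{m'}$ satisfies $e_{m'}=\varphi\circ e_m$ and
$h'=\varphi(h)$. Renumbering $Y_m$ in increasing order as $1,\dots,|Y_m|$ turns
$e_m$ into one of at most $(n+1)^n$ partial functions, and then $h$ into one of
at most $n!$ permutations. These determine the class, so there are at most $N$
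classes. In each class choose a \emph{representative} whose record is
lexicographically least, and write $[m,h]$ for the representative of $(m,h)$.

The instances of $C'$ are the representatives. The initial one is $[m_0,h_0]$,
for any enumeration $h_0$ of $Y_{m_0}$. The labeling and wiring are
\[
\lambda'(m,h)=\lambda(m),\qquad
\Delta'((m,h),x)=\bigl[\Delta(m,x),\ h\rd Y_{\Delta(m,x)}\bigr].
\]

The \emph{shadow} of a state $v=((m,h),q,s)$ of $\T_{C'}\times A$ is the state
$(m,q,s)$ of $\T_C\times A$, which has the same priority. For each input $a$,
the $a$-edges out of $v$ are copies of the $a$-edges out of its shadow. An
internal edge is copied as it is. An exit edge, leading to
$(\Delta(m,x),\qin,s')$, is redirected to $(\Delta'((m,h),x),\qin,s')$. Let $V$
be the set of states whose shadows lie in the domain of $r$. Equivalent pairs
have entry ranks with the same domain, so $V$ contains the start state and no
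edge leaves $V$.

Fix $p\in P$. Call an edge within $V$ \emph{weak} if $r_p$ does not increase
along the original of which it is a copy, and \emph{strict} if $r_p$ decreases
along that original. In particular, strict edges are weak.

\smallskip
\emph{No cycle of weak edges contains a strict edge:} A cycle of internal edges
is a copy of a cycle of $\T_C\times A$, around which $r_p$ cannot decrease
without also increasing. So suppose that a cycle of weak edges contains both a
strict edge and an exit edge. Starting just after an exit edge, traverse the
cycle forever, and cut the resulting path after every exit edge. Each piece
leads from some state $((m,h),\qin,s)$, through an exit $x$, to a state
$((m'',h''),\qin,s')$, where
\[
m'=\Delta(m,x),\qquad h'=h\rd Y_{m'},\qquad (m'',h'')=[m',h'].
\]
The originals of its edges form a path from $(m,\qin,s)$ to $(m',\qin,s')$.
Hence $e_{m'}(s',p)\le e_m(s,p)$, with strict inequality if the piece contains
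a strict edge. The piece therefore gives two steps
\[
\bigl(h,\ e_m(s,p)\bigr)\ \longrightarrow\
\bigl(h',\ e_{m'}(s',p)\bigr)\ \longrightarrow\
\bigl(h'',\ e_{m''}(s',p)\bigr),
\]
of which the first is an update and the second, by the choice of
representatives, is a renaming. The next piece begins where this one ends, and
infinitely many pieces contain a strict edge. This contradicts
Lemma~\ref{lem:record}.

\smallskip
\emph{Construction of the ranking:} On a path of weak edges, no state can be
left twice by a strict edge, as this would give a cycle of the kind just
excluded. So such a path has at most $|V|\le K$ strict edges. For $v\in V$, let
$r'_p(v)$ be the largest number of strict edges on a path of weak edges
starting at $v$. Then $r'_p$ does not increase along weak edges, and it
decreases along strict ones. Whichever alternative of (R2) holds for $r$ at the
shadow of $v$ thus holds for $r'$ at $v$. So $r'=(r'_p)_{p\in P}$ is a ranking
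with domain $V$ and with all ranks at most $K$.
\end{proof}

With the ranks bounded, we can search for a ranking one component at a time. A
\emph{ranked component} is a pair $(M,\rho)$, where $M\in\Lib$ and $\rho$ is a
partial function from $Q_M\times Q_A$ to $\{0,\dots,K\}^P$ that meets the local
conditions at every $(q,s)$ in its domain for which $q$ is not an exit. These
conditions involve only internal edges, so they do not depend on any wiring.
The pair is \emph{initial} if $\rho(\qin,s_0)$ is defined.

We say that $(M',\rho')$ \emph{may follow} $(M,\rho)$ at exit $x$ if the local
conditions hold at every $(q_x,s)$ in the domain of $\rho$ when its only
successor is given the ranks $\rho'(\qin,\delta_A(s,L(q_x)))$. By (R1), these
ranks must in particular be defined. A set $W$ of ranked components is
\emph{closed} if, for each member and each $x\in D$, some member may follow it
at $x$.

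\begin{theorem}\label{thm:main}
The DPW probabilistic realizability and synthesis problems are in EXPTIME.
Moreover, if $\Lib$ realizes $A$, then it does so with at most $N$ instances.
\end{theorem}

\begin{proof}
The bound on instances follows from Lemmas~\ref{lem:small}
and~\ref{lem:ranking}. We claim that $\Lib$ realizes $A$ iff some closed set
has an initial member.

If $\Lib$ realizes $A$, take $C'$ and $r'$ from Lemma~\ref{lem:small}.
Restricting $r'$ to each instance of $C'$ gives a ranked component. These form
a closed set, and the one that comes from the initial instance is initial.

Conversely, let $W$ be a closed set with an initial member. Build a composer
$C$ whose instances are the members of $W$, starting at that member. Label
$(M,\rho)$ with $M$, and wire each of its exits to a member that may follow it
there. Then $r((M,\rho),q,s)=\rho(q,s)$ is a ranking of $\T_C\times A$, so
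$\T_C$ satisfies $A$ by Lemma~\ref{lem:ranking}. This proves the claim.

The algorithm starts with the set of all ranked components. As long as some
member has an exit at which no remaining member may follow it, that member is
deleted. No member of a closed set is ever deleted, so the result is the
largest closed set. If it has an initial member, the algorithm returns the
composer just described. Otherwise $\Lib$ does not realize $A$.

There are at most $Z=|\Lib|\,(K+2)^{\mu n}$ candidate pairs $(M,\rho)$. The
running time is polynomial in $Z$ and the size of the input. Since
$n\le|Q_A|^2$ and $\log K=O(n\log(n+1)+\log\mu)$, the number $\log Z$ is
polynomial in the size of the input.
\end{proof}

The same proof covers the \emph{embedded parity} problems of \cite{LNV14}.
There the input consists of a library $\Lib$, an index function $\alpha$ on the
states of its components, and an \emph{exit control relation}
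$R\subseteq D\times\Lib$. One seeks a composer $C$ such that $\T_C$ satisfies
$\alpha$ and $(x,\lambda(\Delta(m,x)))\in R$ for all $m$ and $x$.

\begin{theorem}
The embedded parity realizability and synthesis problems are in EXPTIME.
\end{theorem}

\begin{proof}
Let $A$ have a single state $s$, and give $(m,q,s)$ the priority $\alpha(q)$.
The arguments above use only that the priority of $(m,q,s)$ is determined by
$\lambda(m)$, $q$ and $s$, and $n=|P|$ is now linear in the size of $\Lib$. Two
changes account for $R$. In Lemma~\ref{lem:small}, require also that equivalent
pairs have $\lambda(m)=\lambda(m')$. This multiplies $N$ and $K$ by $|\Lib|$,
and it gives $\lambda'(\Delta'((m,h),x))=\lambda(\Delta(m,x))$, so that $C'$
respects $R$ if $C$ does. In the algorithm, allow $(M',\rho')$ to follow at
exit $x$ only if $(x,M')\in R$.
\end{proof}

\section{Discussion and Future Work}

We have shown that synthesis from probabilistic components can be solved by a
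single deletion procedure on components labeled with numbers. The procedure is
sound by Lemma~\ref{lem:ranking} and complete by Lemma~\ref{lem:small}. The
only outside fact used, beyond elementary probability, is the recurrence of
finite irreducible Markov chains. The two obstacles met in earlier proofs need
no separate treatment. Finiteness of the composer is what provides the ranks.
The hidden state of the DPW is handled by letting one instance carry ranks for
all states of the DPW at once.

For DPW specifications the EXPTIME bound is optimal, by the lower bound of
\cite{CDV15}. For embedded parity we recover the bound of \cite{LNV14}, but not
the sharper bound $\mathrm{UP}\cap\mathrm{coUP}$ of \cite{CDV15}.

The number $N=2^{O(n\log(n+1))}$ in Theorem~\ref{thm:main} depends only on the
specification, and not on the number, size or width of the components. We have
not tried to optimize it, and we leave open how small it can be made. It would
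also be of interest to know whether the set of ranked components can be
represented compactly enough, for instance by the antichains of \cite{FJR09},
to make the procedure practical.

\end{document}
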